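\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\hK}{$(\mathbf{K})$}
\newcommand{\hP}{$(\mathbf{P})$}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}

\title[Large time behaviour for non-local H-J equations]{On the large time behaviour of non-local Hamilton-Jacobi equations in the whole space: a sharp criterion and an anomalous shift}
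\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $u_t-\cL[u]+|Du|^m=f(x)$ in $\R^N$, where $m>1$, $f$ is coercive and $\cL$ is a symmetric L\'evy operator. Its solutions are expected to behave like $\lambda t+v(x)+c+o(1)$, where $(\lambda,v)$ solves the ergodic problem. We prove this for compactly supported kernels, with $f$ growing as fast as $\exp(m^{|x|})$. For a general operator and $f$ of order $|x|^\alpha$, we show that $u(x,t)-u(0,t)$ converges, but that the expected expansion holds for all data if and only if the L\'evy measure has a finite moment of order $2+\alpha(2-m)/m$. When $m=2$, this means finite variance. Otherwise an unbounded, sublinear shift appears, and we compute its leading term. For the fractional Laplacian the expansion fails whenever $m\leq2$, and the shift is a power of time or, in a critical case, a logarithm.
\end{abstract}

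\maketitle

\section{Introduction}

This paper starts from a question left open by Br\"andle and Chasseigne \cite{BC}. For the operator $\cL[v]=J\ast v-v$ and $m>2$, they solved the ergodic problem
\begin{equation}\label{EP}\tag{EP}
\lambda-\cL[v]+|Dv|^m=f(x)\quad\text{in }\R^N.
\end{equation}
They pointed to its connection with the evolution equation
\begin{equation}\label{E}\tag{E}
u_t-\cL[u]+|Du|^m=f(x)\quad\text{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
whose solutions they expected to satisfy, locally uniformly in $x$,
\begin{equation}\label{expansion}
u(x,t)=\lambda t+v(x)+c+o(1)\quad\text{as }t\to\infty.
\end{equation}

When $\cL$ is the Laplacian, \eqref{expansion} was proved by Ichihara \cite{I} for $f$ of order $|x|^\alpha$ with $\alpha\geq m/(m-1)$. Barles, Quaas and Rodr\'iguez-Paredes \cite{BQR} proved it for $m>2$ and much more general data; see also \cite{QR} for $m\leq2$. For non-local operators, \eqref{expansion} is known in the periodic setting \cite{BCCI,BKLT,BLT}, and for equations with an Ornstein--Uhlenbeck drift and an exponentially decaying kernel \cite{N}. Biswas and Topp \cite{BT} solved \eqref{EP} for the fractional Laplacian. We know of no result on \eqref{expansion} for the non-local problem \eqref{E} with a coercive $f$.

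We show that \eqref{expansion} is true in the setting of \cite{BC}, for every $m>1$. We also show that it is false for operators with heavy tails, even when $u_0=0$ and \eqref{EP} has a unique solution in the natural growth class. For right-hand sides of power type we find the exact dividing line, and the term which has to be added beyond it.

\subsection{The framework}
Throughout, $m>1$, $m_*=m/(m-1)$, and $f$ is continuous with $f\geq1$. The latter is only a normalization of $\lambda$. The operator is
$$\cL[w](x)=\mathrm{p.v.}\int_{\R^N}\big(w(x+z)-w(x)\big)\dd\nu(z).$$
Here $\nu$ is a symmetric measure with $\int\min(1,|z|^2)\dd\nu<\infty$, whose support generates a dense subgroup of $\R^N$. No ellipticity is required. We always assume one of the following two hypotheses, each of which comes with a function $\Phi$ measuring the growth of solutions.

\noindent\hK\ \textsc{The kernel case ---} $\dd\nu=J\dd z$, where $J$ is a compactly supported probability density, and $\Phi+J\ast\Phi\leq Cf$. Here $\Phi:=1+d(0,\cdot)$, and $d(x,y)$ is the infimum of $\int f(\xi)^{1/m}|\dot\xi|$ over the paths $\xi$ joining $x$ to $y$.

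\noindent\hP\ \textsc{The power case ---} For some $\alpha>0$, $f\asymp\jx^\alpha$ and $|Df|\leq C\jx^{\alpha-1}$ a.e., with $f$ locally Lipschitz and $\jx=(1+|x|^2)^{1/2}$. Setting
$$\beta:=1+\frac\alpha m,\qquad\sigma:=\beta-\alpha=1-\frac{\alpha}{m_*},\qquad\Phi:=\jx^\beta,$$
we have $\int_{|z|>1}|z|^\beta\dd\nu<\infty$.

Hypothesis \hK\ follows from those of \cite{BC}, see Section~\ref{sec:def}. The moment condition in \hP\ says that $\cL[\Phi]$ makes sense. For $\cL=-(-\Delta)^s$ it reads $\alpha<m(2s-1)$, which is exactly the range in which \eqref{EP} has a solution bounded from below \cite{BT}.

We denote by $\cE$ the class of continuous functions $w$ such that $-C\leq w\leq C\Phi$ for some $C$. A solution of \eqref{E} \emph{in $\cE$} is a continuous viscosity solution which obeys such bounds on each bounded time interval.

\subsection{Main results}
There are three of them.

\noindent\textsc{A. The profile always converges ---} The tails of $\nu$ have no effect on the convergence of the shape of $u$.

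\begin{theorem}\label{thm:A}
Problem \eqref{EP} has exactly one solution $(\lambda,v)$ with $v\in\cE$ and $\min v=1$. For every $u_0\in\cE$, problem \eqref{E} has a unique solution $u$ in $\cE$, and
$$u(x,t+\tau)-u(0,t)\to\lambda\tau+v(x)-v(0)\quad\text{as }t\to\infty,$$
locally uniformly in $(x,\tau)\in\R^N\times\R$.
\end{theorem}

The statement on \eqref{EP} is a by-product; in their respective settings it is due to \cite{BC,BT}.

\noindent\textsc{B. A sharp criterion ---} In the power case, the validity of \eqref{expansion} is decided by the moment of order $\beta+\sigma=2+\alpha(2-m)/m$:
\begin{equation}\label{moment}
\int_{|z|>1}|z|^{\beta+\sigma}\dd\nu(z)<\infty.
\end{equation}
This condition is automatic if $\sigma\leq0$. If $\sigma>0$, we set
$$\cM(t):=\int_{|z|>1}|z|^\beta\min(t,|z|^\sigma)\dd\nu(z).$$
Then $\cM(t)=o(t)$, and $\cM$ is bounded if and only if \eqref{moment} holds.

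\begin{theorem}\label{thm:B}
$(i)$ Assume \hK, or else \hP\ and \eqref{moment}. Then for every $u_0\in\cE$ there is $c\in\R$ such that \eqref{expansion} holds.

\noindent$(ii)$ Assume \hP\ and that \eqref{moment} fails. Then for every $u_0\in\cE$ with $u_0=o(|x|^\beta)$,
$$\lambda t-u(0,t)\asymp\cM(t)\to\infty\quad\text{as }t\to\infty.$$
\end{theorem}

For $m=2$ the criterion does not depend on $\alpha$: the jumps must have finite variance. In the kernel case we extend $(i)$ to the whole growth class of \cite{BC} and, if $m>2$, to the smallest solution issued from any continuous datum bounded from below (Proposition~\ref{prop:general}).

\noindent\textsc{C. The shift ---} Suppose that, as $|x|\to\infty$,
\begin{equation}\label{homog}
f(x)=F(x)+o(|x|^\alpha),\qquad u_0(x)=U_0(x)+o(|x|^\beta),
\end{equation}
where $F$ and $U_0$ are continuous and positively homogeneous of degrees $\alpha$ and $\beta$. Let $V(x)$ be the infimum of $\int F(\xi)^{1/m}|\dot\xi|$ over the paths from $0$ to $x$. Let $U$ be the solution, with the growth of $\cE$, of the \emph{first-order} problem
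\begin{equation}\label{first}
U_t+|DU|^m=F,\qquad U(\cdot,0)=U_0.
\end{equation}

\begin{theorem}\label{thm:C}
Assume \hP\ and \eqref{homog}, and that \eqref{moment} fails. Then, locally uniformly in $x$,
$$u(x,t)=\lambda t-S(t)+o(\cM(t)),\qquad S(t):=\int_0^t\!\!\int_{|z|>1}\big(V(z)-U(z,\tau)\big)\dd\nu(z)\dd\tau.$$
If $U_0<V$ on the unit sphere then $S\asymp\cM$. If $U_0>V$ there, then $-S\asymp\cM$.
\end{theorem}

\begin{corollary}\label{cor:frac}
Let $\cL=-(-\Delta)^s$, assume \hP, and let $u_0\in\cE$ be $o(|x|^\beta)$. Then \eqref{expansion} holds if and only if $\alpha(m-2)>2m(1-s)$. Otherwise $q:=(\beta+\sigma-2s)/\sigma\in[0,1)$, and under \eqref{homog},
$$\lambda t-u(x,t)\sim\begin{cases}A_*\,t^q/q&\text{if }q>0,\\ A_*\log t&\text{if }q=0,\end{cases}\qquad A_*:=\int\big(V(z)-U(z,1)\big)\dd\nu(z)>0.$$
\end{corollary}

The formula for $S$ has a control-theoretic reading, which we do not use in the proofs. A long jump to $z$ costs about $V(z)$ to undo, and undoing it takes a time of order $|z|^\sigma$. The constant $\lambda$ charges every jump in full. But a jump which occurs when only a time $\tau$ remains costs $U(z,\tau)$, and $S(t)$ adds up the differences. Power and logarithmic corrections also occur, through a boundary effect, in the subquadratic Dirichlet problem \cite{BPT}. We identify only the leading term of the shift, and we give no rate of convergence in Theorem~\ref{thm:B}$(i)$.

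Several tools are borrowed. Combining compactness with the strong maximum principle goes back to \cite{BS}. Comparing $\theta u$ with $w$, for $\theta<1$, is a classical use of convexity, see \cite{DL,BM,QR}. Barriers built as functions of $v$ and $t$ appear in \cite{BQR}. The scheme of those large time results relies on a bound for $u-\lambda t$, which is false here in general. We replace it by a Harnack-type estimate and a Liouville argument for time increments. We then match barriers near the origin with a first-order description of $u$ at distance $t^{1/\sigma}$.

\subsection{Organization of the paper}
Section~\ref{sec:pre} contains the basic barriers and the solvability of \eqref{E}. In Section~\ref{sec:est} we obtain estimates which are uniform in time, and in Section~\ref{sec:profile} we deduce Theorem~\ref{thm:A}. Section~\ref{sec:expansion} proves the expansion \eqref{expansion}, and Section~\ref{sec:shift} deals with the shift. Section~\ref{sec:revisited} returns to the kernel case. The comparison results are proved in the Appendix.

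\section{Preliminaries}\label{sec:pre}

\noindent\textsc{Basic notations ---} The letters $c,C$ denote positive constants which may change from line to line, and $g_1\asymp g_2$ means $cg_2\leq g_1\leq Cg_2$. We write $B_R=B_R(0)$ and
$$\cP[w]:=w_t-\cL[w]+|Dw|^m.$$

\subsection{Definitions and hypotheses}\label{sec:def}
The functions to which we apply $\cP$ are defined on $\R^N\times I$, for an interval $I$, and are locally bounded. In case \hP\ they are also $O(\Phi)$, locally uniformly in time. For a smooth $\varphi$ and $\delta>0$ we set, omitting the time variable,
$$\cL^\delta[\varphi,w](x):=\mathrm{p.v.}\!\int_{|z|<\delta}\!\big(\varphi(x+z)-\varphi(x)\big)\dd\nu+\int_{|z|\geq\delta}\!\big(w(x+z)-w(x)\big)\dd\nu.$$

\begin{definition}
Let $G$ be continuous in an open set $O$. An u.s.c.\ function $w$ satisfies $\cP[w]\leq G$ in $O$ if
$$\varphi_t-\cL^\delta[\varphi,w]+|D\varphi|^m\leq G\quad\text{at }(x,t)$$
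whenever $\varphi$ is smooth and $w-\varphi$ attains at $(x,t)\in O$ its maximum over $B_\delta(x)\times(t-\delta,t+\delta)$. The inequality $\cP[w]\geq G$ is defined symmetrically for l.s.c.\ functions. For $G=f$ we speak of subsolutions, supersolutions and solutions.
\end{definition}

It is enough to check this for small $\delta$. In case \hK\ it is equivalent to evaluate $\cL$ directly on $w$. We use the stability of these inequalities under half-relaxed limits, and Perron's method \cite{BI,Im}. We also use standard facts on first-order equations \cite{BCD,B}. In particular, if $w$ is continuous and $w_t+|Dw|^m\leq G$, then along any Lipschitz path $\xi$,
\begin{equation}\label{path}
w(\xi(t_2),t_2)-w(\xi(t_1),t_1)\leq\int_{t_1}^{t_2}\big(G(\xi,t)+c_m|\dot\xi|^{m_*}\big)\dd t,
\end{equation}
where $c_m=(m-1)m^{-m_*}$.

\noindent\textsc{Examples ---} If $J$ is supported in $\overline B_1$, then \hK\ holds for any continuous $f$ comparable to $\jx^\alpha$ with $\alpha\geq m_*$, to $e^{\alpha|x|}$, or to $\exp(p^{|x|})$ with $1<p\leq m$. Slower powers fall under \hP.

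Hypothesis \hK\ also follows from (H0), (H2) and (H5) of \cite{BC}. Indeed, let $\Psi:=1+|x|f^{1/m}$. By (H2), $|x|f(x)$ is nondecreasing along rays for large $|x|$. Hence so is $\Psi$, and integrating along rays gives $\Phi\leq C\Psi$. Then (H5) yields $\Psi+J\ast\Psi\leq Cf$. Since $v\leq C\Psi$, under the full hypotheses of \cite{BC} our pair $(\lambda,v)$ is the critical pair found there.

\subsection{Subsolutions and supersolutions}

\begin{lemma}\label{lem:gauge}
There exist $\eps_0,\Lambda_0>0$ and continuous functions $\Phi_R\geq0$, $R\geq1$, with the following properties.

\noindent$(i)$ If $\Lambda\geq\Lambda_0$, then $\cP[\Lambda\Phi]\geq f$ for $|x|>1$, and $\cP[\Lambda\Phi]\geq f-C_\Lambda$ in $\R^N$.

\noindent$(ii)$ $\cP[\eps_0\Phi]\leq f/4$ and $\cP[-\eps_0\Phi_R]\leq f/4-\eps_0$ in $\R^N$.

\noindent$(iii)$ $\Phi_R/\Phi\to1$ as $|x|\to\infty$, and $\Phi_R\to0$ locally uniformly as $R\to\infty$.
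\end{lemma}

\begin{proof}
Since $m>1$ and $f\geq1$, it is enough to find $\Phi_R$ satisfying $(iii)$ and such that, in the viscosity sense and uniformly in $R$,
$$|D\Phi|^m\geq cf\ \text{ for }|x|>1,\qquad|Dw|^m+|\cL[w]|\leq Cf\ \text{ for }w=\pm\Phi,\ -\Phi_R.$$
In case \hK\ take $\Phi_R=(\Phi-R)_+$. The distance function solves $|D\Phi|^m=f$ away from the origin, and $|\cL[w]|\leq\Phi+J\ast\Phi$.

In case \hP\ take $\Phi_R=\zeta(x/R)\Phi$, where $\zeta\geq0$ is smooth, vanishes in $B_1$ and equals $1$ outside $B_2$. Then $|D^jw|\leq C\jx^{\beta-j}$ for $j=1,2$, and $|w(x+z)-w(x)|\leq C(\jx^{\beta-1}|z|+|z|^\beta)$. Hence $|\cL[w]|\leq C\jx^{\beta-1}$. We conclude because $m(\beta-1)=\alpha$.
\end{proof}

The next two results are proved in the Appendix. On a bounded time interval, the first one is used with $\Gamma=0$.

\begin{proposition}[Comparison]\label{prop:comp}
Let $I=[t_1,t_2)$ or $I=(-\infty,t_2)$, with $t_2<\infty$. Let $O$ be an open subset of $\R^N\times\operatorname{int}I$, and let $\Gamma\geq0$ satisfy $f\geq2\Gamma$ in $O$. Let $u$ be a subsolution and $w$ a supersolution in $O$, with
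$$u\leq C(\Phi+|t|),\qquad w\geq\Gamma t-C\qquad\text{in }\R^N\times I.$$
If $u\leq w$ in $(\R^N\times I)\setminus O$, then $u\leq w$ in $O$.
\end{proposition}

\begin{proposition}[Strong maximum principle]\label{prop:smp}
Let $u,w$ be continuous solutions in $\R^N\times\R$. If $u-w$ attains its global maximum at $(x_0,t_0)$, then $(u-w)(\cdot,t_0)$ is constant.
\end{proposition}

\begin{proposition}\label{prop:exist}
For $u_0\in\cE$, problem \eqref{E} has a unique solution in $\cE$, and $-C\leq u\leq C(\Phi+t)$. If $0\leq u_0\leq C_0\Phi$, then for every $\eps>0$,
\begin{equation}\label{timemod}
|u(x,t)-u_0(x)|\leq\eps+C_\eps t\quad\text{for }x\in B_R,
\end{equation}
where $C_\eps$ depends on $u_0$ only through $C_0$ and its modulus of continuity in $B_{R+1}$.
\end{proposition}

\begin{proof}
We may assume $0\leq u_0\leq\Lambda\Phi$ with $\Lambda\geq\Lambda_0$. Then $0$ is a subsolution and $\Lambda\Phi+C_\Lambda t$ is a supersolution. Given $x_0\in B_R$, choose smooth functions $\varphi_1,\varphi_2\geq0$, supported in $B_1(x_0)$, such that $\varphi_1\leq u_0\leq\Lambda\Phi-\varphi_2$, with equalities up to $\eps$ at $x_0$. For $C_\eps$ large, $\varphi_1-C_\eps t$ is a subsolution and $\Lambda\Phi-\varphi_2+C_\eps t$ is a supersolution. Perron's method and Proposition~\ref{prop:comp} give all the assertions.
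\end{proof}

\section{Estimates uniform in time}\label{sec:est}

We begin with a regularizing effect, which comes from the gradient term alone.

\begin{lemma}\label{lem:reg}
Let $u$ be a continuous solution with $0\leq u\leq C_0\Phi$ in $\R^N\times[0,1]$.

\noindent$(i)$ In case \hP\ there is a constant $L$, independent of $u$ and $C_0$, such that
\begin{equation}\label{transl}
u(x+h,1)\leq e^{L|h|}\big(u(x,1)+L|h|\big)\quad\text{for all }x,h\in\R^N.
\end{equation}
$(ii)$ In case \hK, for $t\in(0,1]$, the function $u(\cdot,t)$ has in $B_R$ a modulus of continuity depending only on $t$, $R$ and $C_0$.
\end{lemma}

\begin{proof}
$(i)$ Take $L\geq1$ with $|D\log f|\leq L$, and let $\theta=e^{-L|h|}$. The function $w(x,t)=\theta u(x+th,t)$ satisfies, for $t<1$,
$$w_t-\cL[w]+\theta^{1-m}|Dw|^m-h\cdot Dw=\theta f(x+th)\leq f(x).$$
For every $p\in\R^N$ we have $(\theta^{1-m}-1)|p|^m-h\cdot p\geq|h|\big((m-1)|p|^m-|p|\big)\geq-C|h|$. So $w-C|h|t$ is a subsolution. It lies below $u$ at $t=0$, and comparison gives \eqref{transl} after enlarging $L$.

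$(ii)$ In $B_{R+3}\times(0,1)$ we have $-C\leq u_t+|Du|^m\leq C$. Let $0<\tau<t$ and $w=\zeta u(\cdot,t-\tau)$, where $0\leq\zeta\leq1$ is a cut-off function equal to $1$ in $B_{R+1}$ and supported in $B_{R+2}$. Set
$$Q_\tau(x):=\inf_y\big\{w(y)+c_m|x-y|^{m_*}\tau^{1-m_*}\big\}.$$
The Hopf--Lax solution issued from $w$ vanishes on $\partial B_{R+2}$. By first-order comparison in this ball, $u(\cdot,t)\geq Q_\tau-C\tau$ there.

The infimum is attained where $|x-y|\leq C\tau^{1/m}$. So for small $\tau$, \eqref{path} along segments gives $u(\cdot,t)\leq Q_\tau+C\tau$ in $B_R$. Moreover, $Q_\tau$ is Lipschitz with constant $C\tau^{-1/m}$. Thus $|u(x,t)-u(x',t)|\leq C\tau+C\tau^{-1/m}|x-x'|$ in $B_R$, for all small $\tau$.
\end{proof}

Let now $u$ be the solution of \eqref{E} with $u_0\in\cE$, and let $a(t):=\inf u(\cdot,t)$. By comparison, $a(t+\tau)\geq a(t)+\tau$.

Fix a function $\phi=c\jx^{\min(\alpha,1)}\leq f$. In case \hK\ we take $\alpha=1$ here, which is possible since $f\geq c\Phi\geq c\jx$. Both $D\phi$ and $\cL[\phi]$ are bounded, so $t\phi-Ct$ is a subsolution for $t<1$. Hence
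\begin{equation}\label{coercive}
u(x,t+1)\geq a(t)+\phi(x)-C\quad\text{for all }t\geq0.
\end{equation}

\begin{proposition}\label{prop:bounds}
There is a constant $C$ such that, for all $t,\tau\geq0$,
\begin{equation}\label{bounds}
a(t)\leq u(x,t)\leq a(t)+C\Phi(x),\qquad0\leq a(t+\tau)-a(t)\leq C(1+\tau).
\end{equation}
Moreover, $u$ is uniformly continuous in $B_R\times[1,\infty)$ for every $R$.
\end{proposition}

\begin{proof}
Take $\Lambda\geq\Lambda_0$ with $u_0\leq\Lambda\Phi$, and set
$$b(t):=\max\Big\{0,\ \max_{\overline B_1\times[0,t]}(u-\Lambda\Phi)\Big\}.$$
By Lemma~\ref{lem:gauge}$(i)$ and comparison outside $\overline B_1$, we have $u\leq b(t)+\Lambda\Phi$ in $\R^N\times[0,t]$. Comparison in the whole space then gives $0\leq b(t+\tau)-b(t)\leq C_\Lambda\tau$. So \eqref{bounds} follows if we show that $b-a$ is bounded from above.

Fix $T$, and choose $t\leq T$ with $(b-a)(t)\geq\sup_{[0,T]}(b-a)-1$. Since $a$ is nondecreasing, we may replace $t$ by the first time at which $b$ takes the value $b(t)$. If $t\leq2$, then $(b-a)(t)\leq2C_\Lambda-a(0)$. If $t>2$, there is $x_1\in\overline B_1$ with
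$$u(x_1,t)=b(t)+\Lambda\Phi(x_1),$$
and our choice of $t$ gives $a(t)-a(t-2)\leq2C_\Lambda+1$. By \eqref{coercive}, both $u(\cdot,t)$ and $u(\cdot,t-1)$ then attain their minima in a ball $B_{R_1}$, with $R_1>1$ independent of $T$.

In case \hP, apply \eqref{transl} to $u(\cdot,t-1+\cdot)-a(t-1)$, with $x$ a minimum point of $u(\cdot,t)$ and $x+h=x_1$. This gives
$$b(t)-a(t)\leq u(x_1,t)-a(t-1)\leq C\big(a(t)-a(t-1)+1\big)\leq C.$$

In case \hK, the function $w=u-b(t)$ satisfies $w\leq\Lambda\Phi$ up to time $t$. Hence $w_t+|Dw|^m\leq C-w$ in $B_{R_1}\times(0,t)$. We use \eqref{path} along the segment which joins a minimum point of $u(\cdot,t-1)$ to $x_1$ during $[t-1,t]$. By Gronwall's lemma,
$$0\leq w(x_1,t)\leq e^{-1}\big(a(t-1)-b(t)\big)+C,$$
and again $b(t)-a(t)\leq C$. In both cases the bound is independent of $T$, which proves \eqref{bounds}.

Finally, Lemma~\ref{lem:reg} applied to $u(\cdot,t-1+\cdot)-a(t-1)$ gives a local modulus of continuity in $x$, uniform for $t\geq1$. Then \eqref{timemod} gives one in $t$.
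\end{proof}

\section{Convergence of the profile}\label{sec:profile}

\begin{lemma}\label{lem:periodic}
Let $\tau>0$, and let $W_1,W_2$ be solutions in $\R^N\times\R$ which belong to $\cE$ on bounded time intervals. If $W_i(x,t+\tau)=W_i(x,t)+\mu_i$ for some constants $\mu_i$, then $W_1-W_2$ is constant.
\end{lemma}

\begin{proof}
We may assume $\mu_1\geq\mu_2$. For $t\leq0$ we have $W_1\leq C(\Phi+|t|)$ and $W_2\geq\Gamma t-C$, with $\Gamma=|\mu_2|/\tau$. Choose $R$ so that $f\geq2\Gamma$ outside $B_R$. Since $\mu_1\geq\mu_2$, the supremum $M$ of $W_1-W_2$ over $\overline B_R\times(-\infty,0]$ is attained at some $(x_0,t_0)$ with $t_0\in[-\tau,0]$.

Proposition~\ref{prop:comp}, applied outside $\overline B_R$, shows that $W_1-W_2\leq M$ for $t\leq0$. By comparison forward in time, this holds for all $t$. Hence $\mu_1=\mu_2$, and $(x_0,t_0)$ is a global maximum point. By Proposition~\ref{prop:smp}, $W_1-W_2=M$ at time $t_0$. Uniqueness extends this to $t\geq t_0$, and periodicity to all times.
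\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Omega$ be the set of all locally uniform limits of sequences $u(\cdot,t_n+\cdot)-u(0,t_n)$ with $t_n\to\infty$. By Proposition~\ref{prop:bounds}, every such sequence has a convergent subsequence, and $\Omega$ is compact. It is also invariant under $W\mapsto W(\cdot,t+\cdot)-W(0,t)$. Each $W\in\Omega$ is a solution in $\R^N\times\R$, and satisfies
\begin{equation}\label{eternal}
-C\leq W(x,t)-W(0,t)\leq C\Phi(x),\qquad|W(0,t)-W(0,t')|\leq C(1+|t-t'|).
\end{equation}

Fix $W\in\Omega$ and $\tau>0$, and let $Z(x,t):=W(x,t+\tau)-W(x,t)$. We claim that $Z$ is constant. Choose $R$ so that $f\geq2C$ outside $B_R$, with $C$ as in \eqref{eternal}. The supremum $\mu^+$ and the infimum $\mu^-$ of $Z$ over $\overline B_R\times\R$ are finite. Proposition~\ref{prop:comp} with $\Gamma=C$, applied outside $\overline B_R$ on each interval $(-\infty,t_2)$, gives $\mu^-\leq Z\leq\mu^+$ everywhere.

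Take $(x_n,t_n)\in\overline B_R\times\R$ with $Z(x_n,t_n)\to\mu^+$. Along a subsequence, $W(\cdot,t_n+\cdot)-W(0,t_n)$ converges to some $W^+\in\Omega$. We have $W^+(\cdot,\cdot+\tau)-W^+\leq\mu^+$, with equality at some point $(x_0,0)$. By Proposition~\ref{prop:smp} and uniqueness, equality holds in $\R^N\times[0,\infty)$. We can therefore redefine $W^+$ for $t<0$ so as to obtain a solution for which equality holds at all times. The same construction gives a solution $W^-$ with increment $\mu^-$. By Lemma~\ref{lem:periodic}, $\mu^+=\mu^-$, and the claim follows.

Since $\tau$ is arbitrary and $W$ is continuous, $W(x,t)=W(x,0)+\lambda t$ for some $\lambda$. Thus $(\lambda,W(\cdot,0))$ solves \eqref{EP}. The function $W(\cdot,0)$ belongs to $\cE$, and it is coercive by \eqref{coercive} and \eqref{bounds}. By Lemma~\ref{lem:periodic}, a solution of \eqref{EP} in $\cE$ is unique up to adding a constant to $v$. So $\Omega$ consists of the single function $\lambda t+v(x)-v(0)$.
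\end{proof}

From now on $(\lambda,v)$ is the pair of Theorem~\ref{thm:A}. Notice that $\lambda\geq1$, since $a(t+\tau)\geq a(t)+\tau$.

\section{The ergodic expansion}\label{sec:expansion}

\subsection{Estimates for the ergodic solution}
Our barriers are functions of $v$ and $t$. For a smooth function $g(y,t)$ with at most linear growth in $y$, we set, omitting the time variable,
$$\cB_g(x):=\int\Big(g(v(x+z))-g(v(x))-g_y(v(x))\big(v(x+z)-v(x)\big)\Big)\dd\nu(z).$$
This vanishes if $g$ is linear in $y$. In case \hP, $v$ is locally Lipschitz by \eqref{transl}, so the integral converges absolutely and is continuous. We only use $\cB_g$ in these two situations.

\begin{lemma}\label{lem:chain}
If $0<g_y\leq1$, then $\cP[g(v,t)]\leq g_t+g_y(f-\lambda)-\cB_g$. If $g_y\geq1$, the reverse inequality holds.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $g(v,t)$ at some point, and define $\tilde\varphi$ nearby by $g(\tilde\varphi,t)=\varphi$. Then $\tilde\varphi$ touches $v$ from the same side. At the contact point, $\tilde\varphi_t=0$, $\varphi_t=g_t$, $|D\varphi|^m=g_y^m|D\tilde\varphi|^m$, and
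$$\cL^\delta[\varphi,g(v,t)]=g_y\,\cL^\delta[\tilde\varphi,v]+\cB_g+O\Big(\int_{|z|<\delta}|z|^2\dd\nu\Big).$$
We use the equation for $v$, compare $g_y^m$ with $g_y$, and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:v}
We have $v\asymp\Phi$. In case \hP, moreover, $|Dv|\leq C\jx^{\beta-1}$.
\end{lemma}

\begin{proof}
Choose $R$ so that $f\geq2\lambda$ outside $B_R$. There, $\eps_0\Phi+\lambda t$ is a subsolution by Lemma~\ref{lem:gauge}$(ii)$. Proposition~\ref{prop:comp} on $(-\infty,0)$, with $\Gamma=\lambda$, gives $\eps_0\Phi\leq v+C$. Since $v\geq1$, we get $v\asymp\Phi$.

Assume \hP\ and let $|h|\leq1$. The function $g(y)=y+C_1|h|y^{1-1/\beta}$ is concave, so $\cB_g\leq0$. By Lemma~\ref{lem:chain}, for $|x|>R$ and $C_1$ large,
$$\cP[g(v)+\lambda t]\geq f+(g'(v)-1)(f-\lambda)\geq f+cC_1|h|\jx^{\alpha-1}\geq f(x+h).$$
Thus $g(v(x-h))+\lambda t$ is a supersolution for $|x|>R+1$. In $\overline B_{R+1}$ we have $v\leq g(v(\cdot-h))+C|h|$, because $v$ is locally Lipschitz. By Proposition~\ref{prop:comp} this holds everywhere. Hence $v(x+h)-v(x)\leq C|h|v(x)^{1-1/\beta}$.
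\end{proof}

\subsection{Barriers}
For functions $\psi(y,t)$ and $\omega(t)$ to be chosen, with $0<\psi_y<1$ for $t>0$, we set
\begin{equation}\label{barrier}
W_\eta(x,t):=v(x)+\lambda t+\eta\big(\psi(v(x),t)+\omega(t)\big).
\end{equation}
By Lemma~\ref{lem:chain}, $W_\eta$ is a supersolution for $\eta>0$ and a subsolution for $-1\leq\eta<0$, provided that
\begin{equation}\label{key}
\omega'+\psi_t+\psi_y(f-\lambda)-\cB_\psi\geq0.
\end{equation}

\noindent\textsc{The fast case ---} Assume \hK, or \hP\ with $\sigma\leq0$. Then $\kappa v\leq f$ for some $\kappa>0$, and \eqref{key} holds with
\begin{equation}\label{fast}
\psi(y,t)=e^{-\kappa t}y,\qquad\omega(t)=\lambda(1-e^{-\kappa t})/\kappa.
\end{equation}

\noindent\textsc{The slow case ---} Assume \hP\ with $\sigma>0$. Let $\gamma:=\alpha/\beta\in(0,1)$, and fix $\kappa>0$ with $\kappa v^\gamma\leq f/2$. Given $\rho_0\geq1$, let $\rho(t)$ solve $\rho'=\kappa\rho^\gamma$, $\rho(0)=\rho_0$. We set
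$$\psi(y,t):=\sqrt{y^2+\rho(t)^2}-\rho(t),\qquad k(t):=\frac1{\rho(t)}+\int_{|z|>1}\psi(|z|^\beta,t)\dd\nu(z).$$
Notice that
\begin{equation}\label{psi}
\psi\asymp\min(y,y^2/\rho),\qquad0\leq y-\psi\leq\rho.
\end{equation}

\begin{lemma}\label{lem:slow}
There is $C_2\geq1$, independent of $\rho_0$, such that \eqref{key} holds with $\omega(t):=C_2\int_0^tk$. Moreover, $\omega(t)\leq C(1+\cM(t))$. If \eqref{moment} holds, then $\omega(\infty)\to0$ as $\rho_0\to\infty$.
\end{lemma}

\begin{proof}
Let $Y=\sqrt{y^2+\rho^2}$. Then $\psi_y=y/Y$, $0\leq\psi_{yy}\leq1/Y$, and
$$-\psi_t=\rho'\Big(1-\frac\rho Y\Big)\leq\kappa\rho^\gamma\frac{y^2}{Y^2}\leq\kappa\rho^\gamma\Big(\frac yY\Big)^\gamma\psi_y\leq\kappa y^\gamma\psi_y.$$
In particular, $-\psi_t\leq\psi_yf/2$ at $y=v(x)$.

We now estimate the integrand in $\cB_\psi$, with $\psi_y$ evaluated at $v(x)$. If $|z|\leq\jx/2$, then $v(x+z)\asymp v(x)$. By Taylor's formula and Lemma~\ref{lem:v}, the integrand is at most
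$$C\frac{\psi_y}{v(x)}\jx^{2\beta-2}|z|^2\leq C\psi_y\jx^{\beta-1}\min(|z|^2,|z|).$$
If $|z|>\jx/2$, then $v(x+z)\leq C|z|^\beta$, and the integrand is at most
$$\psi(v(x+z),t)+\psi_y\,v(x)\leq C\psi(|z|^\beta,t)+C\psi_y\jx^{\beta-1}|z|.$$
The jumps with $1/2<|z|\leq1$ contribute at most $C/\rho$ to the integral of the first term. Hence $\cB_\psi\leq C\psi_y\jx^{\beta-1}+Ck$, and the left-hand side of \eqref{key} is at least
$$\omega'-Ck+\psi_y\big(f/2-\lambda-C\jx^{\beta-1}\big).$$
Since $\beta-1<\alpha$, the last bracket is nonnegative outside a fixed ball. In that ball, $\psi_y\leq C/\rho\leq Ck$. This proves \eqref{key}.

Finally, use $\rho$ as a variable of integration. We get $\int_0^\infty\rho^{-1}\dd t=\rho_0^{-\gamma}/(\kappa\gamma)$, and
$$\int_0^\infty\psi(y,t)\dd t\leq C\int_{\rho_0}^\infty\min(y,y^2/\rho)\rho^{-\gamma}\dd\rho\leq Cy^{2-\gamma}.$$
We also have $\psi\leq y$, and $y^{2-\gamma}=|z|^{\beta+\sigma}$ for $y=|z|^\beta$. This gives the bound on $\omega$. The last assertion follows by dominated convergence.
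\end{proof}

In the slow case, take $\rho_0=1$. By \eqref{psi}, any $u_0\in\cE$ lies between $W_{-1}(\cdot,0)-C$ and $W_C(\cdot,0)+C$. Therefore
\begin{equation}\label{rough}
|u(0,t)-\lambda t|\leq C(1+\cM(t)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}$(i)$]
Let $c(t):=u(0,t)-v(0)-\lambda t$ and $e(x,t):=u(x,t)-v(x)-\lambda t-c(t)$. By Theorem~\ref{thm:A}, $e(\cdot,t)\to0$ locally uniformly. So we only have to show that $c(t)$ converges.

In the fast case, comparison with $W_{-1}-C$ and $W_C$, built from \eqref{fast}, gives $|u-v-\lambda t|\leq C(1+e^{-\kappa t}v)$. Hence $e$ obeys the same bound. Let $\eta\in(0,1)$. Since $v$ is coercive, $|e(\cdot,t_0)|\leq\eta v$ in $\R^N$ for all large $t_0$. Comparison with $W_{\pm\eta}$, started at time $t_0$, yields
$$|c(t_0+t)-c(t_0)|\leq\eta\big(v(0)+\lambda/\kappa\big)\quad\text{for all }t\geq0.$$
Thus $c$ satisfies the Cauchy criterion.

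In the slow case, \eqref{coercive} and \eqref{bounds} give a constant $C_3\geq1$ such that
$$\phi-C_3\leq v+e(\cdot,t)\leq C_3v\quad\text{for all }t\geq1.$$
Fix $\eps>0$ and $\rho_0\geq1$. By \eqref{psi}, outside a ball depending on $\rho_0$ we have $v-\psi(v,0)\leq\rho_0\leq\phi-C_3$ and $\psi(v,0)\geq v/2$. Inside this ball, $|e(\cdot,t_0)|\leq\eps$ for large $t_0$. Consequently, for large $t_0$,
$$-\psi(v,0)-\eps\leq e(\cdot,t_0)\leq2C_3\psi(v,0)+\eps\quad\text{in }\R^N.$$
Comparison with $W_{-1}$ and $W_{2C_3}$, started at time $t_0$, yields
$$|c(t_0+t)-c(t_0)|\leq\eps+2C_3\big(v(0)^2/\rho_0+\omega(\infty)\big)\quad\text{for all }t\geq0.$$
By \eqref{moment} and Lemma~\ref{lem:slow}, the right-hand side is arbitrarily small for suitable $\eps$ and $\rho_0$. Again $c$ converges.
\end{proof}

\section{Heavy tails and the shift}\label{sec:shift}

In this section we assume \hP\ and that \eqref{moment} fails. Then $0<\sigma<1$ and $\cM(t)\to\infty$. We set $r(t):=t^{1/\sigma}$, and we use the barriers of the slow case with $\rho_0=1$. Since $1-\gamma=\sigma/\beta$, we have $\rho(t)\asymp r(t)^\beta$ for $t\geq1$. Notice also that $t=o(r(t)^\beta)$.

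\subsection{From the far field to the origin}
We call a continuous function $\Theta$ on $\R^N\times[0,\infty)$ a \emph{defect} if, for some $c_0>0$,
$$\Theta(Rx,R^\sigma t)=R^\beta\Theta(x,t)\ \text{ for all }R>0,\qquad\Theta(x,t)=0\ \text{ for }|x|\leq c_0r(t).$$
We associate with it
$$S_\Theta(t):=\int_0^t\!\!\int_{|z|>1}\Theta(z,\tau)\dd\nu(z)\dd\tau.$$
By homogeneity, $|\Theta(z,\tau)|\leq C|z|^\beta$, and $\Theta(z,\tau)=0$ for $\tau\geq C|z|^\sigma$. Hence $|S_\Theta|\leq C\cM$. If $\Theta\geq0$ and $\Theta(\cdot,0)>0$ on the unit sphere, then $\Theta(z,\tau)\geq c|z|^\beta$ for $\tau\leq c|z|^\sigma$, so that $S_\Theta\asymp\cM$.

The next result turns a rough description of $u$ at distance $r(t)$ into a precise one at the origin.

\begin{proposition}\label{prop:shift}
Let $\Theta$ be a defect. Assume that, as $t\to\infty$ and uniformly in $x$,
\begin{equation}\label{far}
u(x,t)\leq v(x)-\Theta(x,t)+o\big((|x|+r(t))^\beta\big).
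\end{equation}
Then $u(0,t)\leq\lambda t-S_\Theta(t)+o(\cM(t))$. The same statement holds with both inequalities reversed.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. We claim that there is $\delta\in(0,c_0/2)$ such that
$$|\Theta(x+z,t)-\Theta(z,t)|\leq\eta|z|^\beta\,\mathbf 1_{\{|z|\geq c_0r(t)/2\}}\quad\text{whenever }|x|\leq\delta r(t).$$
Indeed, if $|z|<c_0r(t)/2$, both terms vanish. Otherwise $|x|\leq2\delta|z|/c_0$ and $t\leq C|z|^\sigma$. We then rescale by $|z|$ and use the uniform continuity of $\Theta$ on compact sets.

By \eqref{psi}, the right-hand side above is at most $C\eta\,\psi(|z|^\beta,t)$ for $t\geq1$. Let $t_0\geq1$ satisfy $c_0r(t_0)>2$, and let $O:=\{(x,t):|x|<\delta r(t),\ t>t_0\}$. In $O$, the function $\Theta$ vanishes and
\begin{equation}\label{inner}
|\cL[\Theta]-S_\Theta'|\leq C_4\eta\,k\leq C_4\eta\,\omega',
\end{equation}
where $C_4$ does not depend on $\eta$. For $A\geq0$, define
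$$\overline u:=W_\eta-\Theta-S_\Theta+C_4\eta\,\omega+A.$$
In $O$, the term $-\Theta$ acts only through the non-local operator. So by \eqref{inner},
$$\cP[\overline u]\geq f+\cL[\Theta]-S_\Theta'+C_4\eta\,\omega'\geq f\quad\text{in }O.$$

If $|x|\geq\delta r(t)$ and $t\geq1$, then $\psi(v(x),t)\geq c_\delta(|x|+r(t))^\beta$ by \eqref{psi} and Lemma~\ref{lem:v}. On the other hand, $\lambda t+|S_\Theta(t)|\leq Ct=o(r(t)^\beta)$. After enlarging $t_0$, \eqref{far} therefore gives $u\leq\overline u$ for $|x|\geq\delta r(t)$ and $t\geq t_0$. We then choose $A$ so that $u\leq\overline u$ everywhere at time $t_0$.

By Proposition~\ref{prop:comp}, $u\leq\overline u$ in $O$. Taking $x=0$ and using Lemma~\ref{lem:slow}, we obtain
$$u(0,t)\leq\lambda t-S_\Theta(t)+C\eta\,\cM(t)+C_\eta,$$
with $C$ independent of $\eta$. Since $\cM(t)\to\infty$ and $\eta$ is arbitrary, the result follows. For the reverse inequality, we argue in the same way with the subsolution $W_{-\eta}-\Theta-S_\Theta-C_4\eta\,\omega-A$.
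\end{proof}

\subsection{The far field}
For $R\geq1$, set $u^R(x,t):=R^{-\beta}u(Rx,R^\sigma t)$. Let $u^*$ and $u_*$ be the upper and lower half-relaxed limits of $u^R$ as $R\to\infty$. By Proposition~\ref{prop:exist}, $0\leq u_*\leq u^*\leq C|x|^\beta$.

\begin{lemma}\label{lem:blow}
Let $F$ and $U_0$ be continuous and homogeneous of degrees $\alpha$ and $\beta$. If $f\leq F+o(|x|^\alpha)$, then $u^*_t+|Du^*|^m\leq F$. If moreover $u_0\leq U_0+o(|x|^\beta)$, then $u^*(\cdot,0)\leq U_0$. The symmetric statements hold for $u_*$.
\end{lemma}

\begin{proof}
The function $u^R$ solves
$$u^R_t-R^\sigma\,\mathrm{p.v.}\!\int\big(u^R(x+z/R,t)-u^R(x,t)\big)\dd\nu(z)+|Du^R|^m=R^{-\alpha}f(Rx).$$
Consider a viscosity inequality at a point of a fixed compact set, with a fixed test function and radius $\delta$. The jumps $|z|<\delta R$ act on the test function, and contribute at most $CR^{\sigma-1}\int\min(|z|^2,|z|)\dd\nu$. The others contribute at most $C_\delta R^{\sigma-\beta}\int_{|z|>1}|z|^\beta\dd\nu$. Both quantities tend to $0$, and we may pass to the limit.

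At $t=0$ we get the initial condition in the relaxed sense. As usual \cite{B}, testing with $|x-x_0|^2/\eps+C_\eps t$, for $C_\eps$ large, turns it into a pointwise inequality.
\end{proof}

When $F\asymp|x|^\alpha$, comparison holds for the equation in \eqref{first} between subsolutions $\leq C\jx^\beta$ and supersolutions bounded from below. Indeed, the proof of Proposition~\ref{prop:comp} applies with $\nu=0$ and with $1+F$ in place of $f$.

We also note that, for $R=|x|+r(t)$, the point $(x/R,t/R^\sigma)$ stays in a compact set. Therefore, for any continuous $G$ with the same homogeneity as a defect,
\begin{equation}\label{unscale}
u^*\leq G\quad\Longrightarrow\quad u\leq G+o\big((|x|+r(t))^\beta\big)
\end{equation}
as $t\to\infty$, uniformly in $x$. The same holds for lower bounds.

\begin{proof}[Proof of Theorem~\ref{thm:B}$(ii)$]
The upper bound on $\lambda t-u(0,t)$ is \eqref{rough}. For the lower bound, apply Lemma~\ref{lem:blow} with $F=C|x|^\alpha$ and $U_0=0$. By comparison, $u^*\leq Ct|x|^\alpha$. Also $u_0\leq v+C$, so that $u\leq v+\lambda t+C$. Since $v\geq c|x|^\beta$, these two bounds and \eqref{unscale} give \eqref{far} with the defect
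$$\Theta(x,t)=\big(c|x|^\beta-Ct|x|^\alpha\big)_+.$$
Here $S_\Theta\asymp\cM$, and Proposition~\ref{prop:shift} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Under \eqref{homog} we have $F\asymp|x|^\alpha$ and $U_0\geq0$. By Lemma~\ref{lem:blow} and comparison, $u^*=u_*$. This common limit is the unique solution $U$ of \eqref{first} in our class. It is continuous, and $U(Rx,R^\sigma t)=R^\beta U(x,t)$. The function $V$ solves $|DV|^m=F$, is homogeneous of degree $\beta$, and $V\asymp|x|^\beta$.

Choose $\kappa_1>0$ with $\kappa_1V^\gamma\leq F$. Let $\varrho(t)=((1-\gamma)\kappa_1t)^{\beta/\sigma}$, so that $\varrho'=\kappa_1\varrho^\gamma$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $0\leq\chi'<1$. For $\eta\geq-1$, the function $w=V+\eta\chi(V-\varrho(t))$ satisfies
$$w_t+|Dw|^m=-\eta\chi'\varrho'+(1+\eta\chi')^mF.$$
Wherever $\chi'>0$, we have $0\leq\varrho'\leq F$. So $w$ is a supersolution of the equation in \eqref{first} for $\eta>0$, and a subsolution for $\eta<0$. Let $\chi$ tend to the positive part. By comparison, every solution $W$ of this equation with $0\leq W\leq C|x|^\beta$ satisfies
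\begin{equation}\label{finite}
|W(x,t)-V(x)|\leq C\big(V(x)-\varrho(t)\big)_+.
\end{equation}

With $W=U$, this shows that $\Theta:=V-U$ is a defect. Next, the functions $R^{-\beta}v(Rx)$ are locally equi-Lipschitz by Lemma~\ref{lem:v}. By Lemma~\ref{lem:blow} applied to $v+\lambda t$, each of their limits is a stationary solution. Letting $t\to\infty$ in \eqref{finite}, we see that it equals $V$. Hence $v=V+o(|x|^\beta)$, and \eqref{unscale} gives
$$u=v-\Theta+o\big((|x|+r(t))^\beta\big).$$
Proposition~\ref{prop:shift} yields the expansion at $x=0$, and Theorem~\ref{thm:A} extends it to compact sets.

Finally, if $U_0<V$ on the unit sphere, then $\Theta\geq0$ by comparison and $\Theta(\cdot,0)>0$ on that sphere. So $S=S_\Theta\asymp\cM$. The case $U_0>V$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frac}]
Here $\dd\nu=C_{N,s}|z|^{-N-2s}\dd z$. So \eqref{moment} means $\beta+\sigma<2s$, that is, $\alpha(m-2)>2m(1-s)$. The first assertion thus follows from Theorem~\ref{thm:B}. If \eqref{moment} fails, then $\cM(t)\asymp t^q$ for $q>0$, and $\cM(t)\asymp\log t$ for $q=0$. Since $V-U$ is a defect, scaling gives $S'(t)=A_*t^{q-1}$ for large $t$. As $U_0=0$, we have $S\asymp\cM$, whence $A_*>0$. Theorem~\ref{thm:C} concludes the proof.
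\end{proof}

\noindent\textsc{An explicit example ---} Let $m=2$, $f=\jx$, $u_0=0$ and $3/4<s<1$. Then $V=\frac23|x|^{3/2}$. One checks that $U=t|x|-t^3/3$ for $|x|\geq t^2$, and $U=V$ elsewhere. Computing $A_*$, we find that the solution of $u_t+(-\Delta)^su+|Du|^2=\jx$ satisfies
$$u(x,t)=\lambda t-\frac{C_{N,s}\,|\mathbb S^{N-1}|}{8s(1-s)(2s-1)(4s-3)}\,t^{4(1-s)}\,(1+o(1)).$$

\section{The kernel case revisited}\label{sec:revisited}

We finally remove the restriction $u_0\in\cE$ under \hK. Part $(i)$ below covers the growth class $u\leq C\Psi$ of \cite{BC}, since $J\ast\Psi\leq Cf$ under the hypotheses of that paper.

\begin{proposition}\label{prop:general}
Assume \hK.

\noindent$(i)$ Let $u$ be a continuous solution of \eqref{E} such that, for every $T$, $u\geq-C_T$ and $J\ast u\leq C_Tf$ in $\R^N\times[0,T]$. Then \eqref{expansion} holds.

\noindent$(ii)$ Let $m>2$, and let $u_0$ be any continuous function bounded from below. Then \eqref{E} has a smallest solution bounded from below, and this solution satisfies \eqref{expansion}.
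\end{proposition}

\begin{proof}
By Theorem~\ref{thm:B}$(i)$, it is enough to show that $u$ is a solution in $\cE$ for $t\geq1$.

$(i)$ For $t<T$ we have $u_t+|Du|^m\leq Cf$. Take a minimizing geodesic for $d$ from $0$ to $x$. Since $f\geq c\Phi$, its Euclidean length $\ell$ satisfies
$$\ell\leq C\int_0^{d(0,x)}(1+y)^{-1/m}\dd y\leq C\Phi(x)^{1/m_*}.$$
We run along it with speed $\ell+f^{1/m_*}$, which takes a time at most $1$. By \eqref{path}, for $1\leq t\leq T$,
$$u(x,t)\leq\max_{[0,T]}u(0,\cdot)+C\big(\ell^{m_*}+d(0,x)\big)\leq C\Phi(x).$$

$(ii)$ Let $u_n$ be the solution with datum $\min(u_0,n)$. This is a nondecreasing sequence. Fix $x_0$ and $\delta\in(0,1)$, let $\Delta:=(d(x_0,\cdot)-\delta)_+$, and set
$$W(x,t):=\max_{\{\Delta=0\}}u_0+A\,t^{1-m_*}\Delta(x)+A'\,t^{2-m_*},\qquad0<t\leq1.$$
Here $2-m_*>0$ because $m>2$, and $\Delta+J\ast\Delta\leq Cf$ by \hK. Where $\Delta>0$, we have $\cP[W]\geq(A^m-CA)t^{-m_*}f\geq f$ for $A$ large. On the compact set where $\Delta=0$, we have $\cP[W]\geq((2-m_*)A'-CA)t^{1-m_*}\geq f$ for $A'$ large. So $W$ is a supersolution.

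Given $n$ and $\eps>0$, we have $\min(u_0,n)\leq W(\cdot,\tau)+\eps$ for all small $\tau$. By comparison, $u_n\leq W$ for $t\leq1$. Therefore $-C\leq u_n\leq C\Phi$ on compact time intervals of $(0,\infty)$, uniformly in $n$. By Lemma~\ref{lem:reg}$(ii)$ and \eqref{timemod}, $u_n$ converges locally uniformly for $t>0$ to a solution $u$ with the same bounds.

The inequalities $u_n\leq u\leq W$, with $x_0$ and $\delta$ arbitrary, show that $u$ attains $u_0$ continuously. By Proposition~\ref{prop:comp}, any solution bounded from below lies above every $u_n$, hence above $u$.
\end{proof}

\appendix

\section{Comparison results}

We first record the consequences of convexity that we need. We write $X=(x,t)$.

\begin{lemma}\label{lem:convex}
Let $\theta\in(0,1)$. All the inequalities below are meant in an open set $O$.

\noindent$(i)$ If $\cP[u_i]\leq G_i$ for $i=1,2$, then $\cP[\theta u_1+(1-\theta)u_2]\leq\theta G_1+(1-\theta)G_2$.

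\noindent$(ii)$ If $\cP[u]\leq G_1$ and $\cP[w]\geq G_2$, then $\cP\big[\frac{w-\theta u}{1-\theta}\big]\geq\frac{G_2-\theta G_1}{1-\theta}$.

\noindent$(iii)$ If, in the situation of $(ii)$, $Z=u-w$ attains its global maximum at $X_0\in O$, then
$$0\leq\int\big(Z(X_0)-Z(x_0+z,t_0)\big)\dd\nu(z)\leq G_1(X_0)-G_2(X_0).$$
\end{lemma}

\begin{proof}
$(i)$ Suppose that $\theta u_1+(1-\theta)u_2-\varphi$ has a strict maximum at $X_0$ over a closed cylinder $Q\subset O$, of size $2\delta$ and centred at $X_0$. We maximize over $Q\times Q$ the function
$$\theta u_1(X)+(1-\theta)u_2(Y)-\varphi(X)-|X-Y|^2/\eps.$$
As $\eps\to0$, the maximum points $X_\eps,Y_\eps$ tend to $X_0$, while $u_1(X_\eps)\to u_1(X_0)$ and $u_2(Y_\eps)\to u_2(X_0)$.

We write the two viscosity inequalities with a radius $\delta'<\delta$, and add them with weights $\theta$ and $1-\theta$. The time derivatives add up to $\varphi_t(X_\eps)$. The test gradients satisfy $\theta p_1+(1-\theta)p_2=D\varphi(X_\eps)$, so that $\theta|p_1|^m+(1-\theta)|p_2|^m\geq|D\varphi(X_\eps)|^m$.

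The integrals over $|z|<\delta'$ vanish as $\delta'\to0$ with $\eps$ fixed. For $\delta'\leq|z|<\delta$, translate both points by $(z,0)$. By maximality, the weighted sum of the increments of $u_1$ and $u_2$ is at most the increment of $\varphi$. We let $\delta'\to0$ and then $\eps\to0$, using Fatou's lemma for $|z|\geq\delta$.

$(ii)$ The proof is the same, applied to
$$\theta u(X)+(1-\theta)\varphi(X)-w(Y)-|X-Y|^2/\eps.$$
The test gradients $p_1$ for $u$ and $p_2$ for $w$ now satisfy $p_2=\theta p_1+(1-\theta)D\varphi$. Hence $|p_2|^m-\theta|p_1|^m\leq(1-\theta)|D\varphi|^m$.

$(iii)$ Let $\eta=1-\theta$. The function in $(ii)$ is $u-Z/\eta$, and we test it with $\varphi=-\eta^{-1/(2m)}|X-X_0|^2$. Let $X_\eta$ minimize $u-Z/\eta-\varphi$ over a small closed cylinder centred at $X_0$. Then
$$\frac{Z(X_0)-Z(X_\eta)}{\eta}+\eta^{-1/(2m)}|X_\eta-X_0|^2\leq u(X_0)-u(X_\eta)\leq C.$$
So $X_\eta\to X_0$ and $Z(X_\eta)\to Z(X_0)$ as $\eta\to0$. Multiply the viscosity inequality by $\eta$, for a fixed small $\delta$. The terms involving $\varphi$ are $O(\eta^{1/2})$, and we obtain
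$$\int_{|z|\geq\delta}\big(Z(X_\eta)-Z(x_\eta+z,t_\eta)\big)\dd\nu(z)\leq G_1(X_0)-G_2(X_0)+o(1).$$
We let $\eta\to0$, using Fatou's lemma, and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smp}]
By Lemma~\ref{lem:convex}$(iii)$ and continuity, the closed set of maximum points at time $t_0$ is invariant under translation by every element of the support of $\nu$. This support is symmetric and generates a dense subgroup, so the set is all of $\R^N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Subtract $\Gamma t-C$ from both functions. Then $w\geq0$, $u\leq C_1(\Phi+|t|)$, and the right-hand side becomes $f-\Gamma$, which is at least $f/2$ in $O$. Set
$$P_R:=\eps_0\big(\Phi_R(x)+\sqrt{R^2+t^2}-R\big).$$
By Lemma~\ref{lem:gauge}, $\cP[-P_R]\leq f/4$, and $P_R/(\Phi+|t|)\to\eps_0$ as $|x|+|t|\to\infty$.

Suppose that $\theta_0u\leq w$ in $\R^N\times I$ for some $\theta_0\in[0,1)$; this is true for $\theta_0=0$. Define $\theta\in(\theta_0,1)$ by $C_1(\theta-\theta_0)=\eps_0(1-\theta)/2$. For $\eta>0$, let
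$$Z:=\theta u-(1-\theta)P_R-\frac\eta{t_2-t}-w.$$
Outside $O$ we have $Z\leq0$. Moreover,
$$Z\leq(1-\theta)\Big(\frac{\eps_0}2(\Phi+|t|)-P_R\Big)-\frac{\eta}{t_2-t},$$
so $Z\leq0$ outside a compact subset of $\R^N\times I$. If $Z$ were positive somewhere, it would therefore attain its global maximum in $O$. At that point, Lemma~\ref{lem:convex}$(i)$ and $(iii)$ would give
$$0\leq\theta(f-\Gamma)+(1-\theta)f/4-(f-\Gamma)\leq-(1-\theta)f/4,$$
which is absurd. Thus $Z\leq0$. Letting $\eta\to0$ and $R\to\infty$, we get $\theta u\leq w$.

The ratio $(1-\theta)/(1-\theta_0)=(1+\eps_0/(2C_1))^{-1}$ is a fixed number less than $1$. Iterating the argument, we reach values of $\theta$ arbitrarily close to $1$, and $u\leq w$.
\end{proof}

\end{document}
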